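\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\B}{\mathcal{B}}
\DeclareMathOperator{\df}{def}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{A short proof that the approximate Atiyah-Segal homomorphism is an isomorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Gamma$ be a countable torsion-free group with the Haagerup property, and suppose that $C^*\Gamma$ is quasidiagonal and has the local lifting property. Willett proved that the quasi-representation ring of $\Gamma$ is isomorphic, as a topological ring, to the limit $K$-theory of $B\Gamma$. We give a short proof of this theorem.

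The main step is an elementary induction. It assembles any compatible family of quasi-representation classes of virtual dimension zero into two honest representations with compact difference. The Higson-Kasparov theorem can then be applied directly to this pair. Controlled $KK$-theory, stable uniqueness theorems and universal coefficient theorems are not needed.
\end{abstract}

\tableofcontents

\section{Introduction}

An almost multiplicative map from a group to a unitary group determines a vector bundle over a large compact piece of the classifying space. This correspondence goes back to Connes, Gromov and Moscovici \cite{CGM}. Willett \cite{W} recently organized it into a ring homomorphism and showed that this is an isomorphism for many groups. The purpose of this note is to prove his theorem, under the same hypotheses, by a more direct route.

\subsection{Quasi-representations and classifying spaces}

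We recall the definitions from \cite[Section 2]{W}. Let $\Gamma$ be a countable group, $S\ni 1$ a finite subset, and $\epsilon>0$. A unital map $\phi$ from $S$ to the unitary group of a finite-dimensional Hilbert space is an \emph{$(S,\epsilon)$-representation} if $\|\phi(st)-\phi(s)\phi(t)\|<\epsilon$ whenever $s,t,st\in S$. Two of these, $\phi$ and $\psi$, are identified if there are a third one $\theta$ and a unitary $u$ with
$$
\|u(\phi(s)\oplus\theta(s))u^*-\psi(s)\oplus\theta(s)\|<\epsilon\quad\text{for all } s\in S.
$$
The Grothendieck group of the resulting monoid is $K_\epsilon(S)$. The \emph{quasi-representation ring} $QR(\Gamma)$ is the inverse limit of these discrete groups, with multiplication induced by tensor product.

Let $B\Gamma$ be a CW model for the classifying space, and let $LK^0(B\Gamma)$ be the inverse limit of the discrete rings $K^0(Y)$ over compact $Y\subseteq B\Gamma$. Applying quasi-representations to the transition functions of the universal cover gives the \emph{approximate Atiyah-Segal homomorphism} $\alpha$. Its construction is recalled in Section \ref{setup}.

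\begin{theorem}[Willett, {\cite[Theorem 1.1]{W}}]\label{main}
Suppose that $\Gamma$ is countable, is torsion-free and has the Haagerup property. Suppose also that the full group $C^*$-algebra $C^*\Gamma$ is quasidiagonal and has the local lifting property (LLP). Then
$$
\alpha:QR(\Gamma)\to LK^0(B\Gamma)
$$
is both a ring isomorphism and a homeomorphism.
\end{theorem}

\begin{remark}
Willett's proof identifies $QR(\Gamma)$ with $KL(C^*\Gamma,\C)$. It starts from the controlled $KK$-theory of Willett and Yu \cite{WY} and passes through five inverse systems of controlled groups. It then computes $KL(C^*\Gamma,\C)$ from the Higson-Kasparov theorem \cite{HK}, the UCT for $C^*\Gamma$ and the universal multicoefficient theorem.

There are three other approaches to results of this kind. Dadarlat and Glebe \cite[Theorems 1.2 and 1.3]{DG} treat torsion-free amenable groups using stable uniqueness theorems; Zhang \cite{Z} has since bounded the size of the stabilizing summand in the amenable case. Weinberger, Wu and Yu \cite{WWY} allow torsion, and use equivariant $KK$-theory and the Higson-Kasparov construction itself.\footnote{We know \cite{WWY} only through the accounts in \cite{W} and \cite{Z}.} Bunke \cite{Bu} compares $QR(\Gamma)$ with Hausdorffized $E$-theory using shape theory and $\infty$-categories. His hypothesis covers some groups without the LLP, but is not known to follow from those of Theorem \ref{main}. All of these papers, and \cite{W} itself, contain further results that we do not recover.
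\end{remark}

\subsection{The method}

Let $\pi^+,\pi^-$ be quasidiagonal representations of $\Gamma$ with compact difference. Compressing both to large, almost invariant, finite-dimensional subspaces gives an element of $QR(\Gamma)$. Our main observation, Proposition \ref{realize}, is that this process can be reversed by hand. Given $x\in QR(\Gamma)$ of virtual dimension zero, one can choose better and better representatives $[\phi_n^+]-[\phi_n^-]$ of $x$ such that
$$
\phi_{n+1}^+\approx\phi_n^+\oplus\eta_n\quad\text{and}\quad \phi_{n+1}^-\approx\phi_n^-\oplus\eta_n,
$$
with summable errors and with the \emph{same} $\eta_n$ in both relations. The two sequences then converge to honest representations with compact difference. Theorem \ref{main} thus becomes a question about ordinary Fredholm modules on Hilbert space, and no intermediate theory has to be built.

As in \cite{W}, we quote the Higson-Kasparov theorem. The form we need is Theorem \ref{hk}, which does not involve quasi-representations. The other inputs are textbook results: the theorems of Arveson and Stinespring, quasidiagonality of faithful essential representations of a quasidiagonal algebra, and the description of $K$-homology by operator homotopy. No result of \cite{W} or \cite{WY} is used.

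\subsection{Outline of paper}

Section \ref{setup} fixes notation and checks that $\alpha$ is a continuous ring homomorphism. Section \ref{pairs} carries out the induction just described. Section \ref{khom} relates the element of $QR(\Gamma)$ defined by a pair to its $K$-homology class. Section \ref{end} brings in the Haagerup property and completes the proof.

\subsection{Acknowledgements of earlier ideas}

Compression of quasidiagonal pairs, and its compatibility with coassembly, are due to Dadarlat \cite{D14}; our proof of surjectivity is essentially his argument. Lemma \ref{summand} is a quasidiagonal variant of \cite[Corollary 8.4]{W}, and uses the LLP as in \cite[Corollary 1.7]{ISW}. Infinite direct sums were used by Manuilov and Mishchenko \cite{MM} to pass from asymptotic to Fredholm representations, and the limit in Proposition \ref{realize} is an approximate intertwining in the style of Elliott. That proposition takes the place of the surjectivity statement in the Milnor sequence of \cite{WY}. The path of unitaries in Lemma \ref{unique} is obtained as in Dadarlat and Eilers \cite{DE}. The use of coefficients in $c_0$ in Lemma \ref{small} comes from Pimsner's description of the topology on $KK$-theory; see \cite[Section 3]{D05}. Section \ref{setup} is a condensed version of \cite[Section 2 and Proposition 10.1]{W}.

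\subsection{AI statement}

This note was written by an AI system.

\section{The approximate Atiyah-Segal homomorphism}\label{setup}

Here $\Gamma$ is any countable group. All Hilbert spaces are separable, and the zero space is allowed. We first replace the two parameters $(S,\epsilon)$ by one, and unitaries by contractions, so that we can compress freely. Fix a function $w:\Gamma\to(0,1]$ that vanishes at infinity.

\begin{definition}\label{pre}
A \emph{pre-representation} is a map $\phi:\Gamma\to\B(H)$ with $\phi(1)=1$, $\phi(g^{-1})=\phi(g)^*$ and $\|\phi(g)\|\leq1$ for all $g$. Its \emph{defect}, and its distance to another pre-representation $\psi$ on $H$, are
\begin{align*}
\df(\phi)&:=\max_{g,h}\,w(g)w(h)\|\phi(gh)-\phi(g)\phi(h)\|,\\
d(\phi,\psi)&:=\max_g\,w(g)\|\phi(g)-\psi(g)\|.
\end{align*}
For pre-representations on possibly different spaces, $\phi\approx_r\psi$ means that $d(u\phi u^*,\psi)<r$ for some unitary $u$. If $P$ is a projection on $H$, then $\phi_P$ denotes the pre-representation $g\mapsto P\phi(g)P$ on $PH$.
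\end{definition}

The norms in these formulas are at most $2$. So for given $r>0$, the conditions $\df(\phi)<r$ and $d(\phi,\psi)<r$ involve only a fixed finite set of group elements. In particular, $d$ is a complete metric for pointwise norm convergence. Both $d$ and $\df$ turn direct sums into maxima, and compression does not increase $d$. If $\sigma$ is a unitary representation, then $\sigma_P(gh)-\sigma_P(g)\sigma_P(h)=P\sigma(g)(1-P)\sigma(h)P$, and so
\begin{equation}\label{comp}
\df(\sigma_P)\leq \max_g\, w(g)\|[P,\sigma(g)]\|=d(\sigma,\sigma_P\oplus\sigma_{1-P}).
\end{equation}

\begin{definition}
An \emph{$r$-cycle} is a finite-dimensional pre-representation of defect less than $r$. Two $r$-cycles $\phi,\psi$ are \emph{equivalent} if $\phi\oplus\theta\approx_r\psi\oplus\theta$ for some $r$-cycle $\theta$. We write $G_r$ for the Grothendieck group of the equivalence classes under direct sum.
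\end{definition}

The relation is transitive: if $\theta_1$ relates $\phi$ to $\psi$ and $\theta_2$ relates $\psi$ to $\eta$, then taking the direct sum shows that $\theta_1\oplus\psi\oplus\theta_2$ relates $\phi$ to $\eta$. The monoid of classes is cancellative by definition, so $[\phi]=[\psi]$ in $G_r$ exactly when $\phi$ and $\psi$ are equivalent. Two $r$-cycles at distance less than $r$ have the same class. Hence the class is constant along any continuous path of $r$-cycles.

We have $\df(\phi\otimes\psi)\leq\df(\phi)+\df(\psi)$ and $d(\phi\otimes\psi,\phi'\otimes\psi)\leq d(\phi,\phi')$. Tensor product therefore gives biadditive maps $G_r\times G_r\to G_{2r}$, which make $\varprojlim_{r\to0}G_r$ a topological ring.

\begin{lemma}\label{same}
The topological rings $\varprojlim G_r$ and $QR(\Gamma)$ are canonically isomorphic.
\end{lemma}

\begin{proof}
Fix $(S,\epsilon)$. An $r$-cycle $\phi$ satisfies $\|1-\phi(s)^*\phi(s)\|<r/(w(s)w(s^{-1}))$. For small $r$ and $s\in S$, the matrix $\phi(s)$ is therefore invertible, and its distance to its unitary part $\phi^u(s)$ tends to zero with $r$, uniformly in $\phi$. So $\phi\mapsto\phi^u$ defines a homomorphism $G_r\to K_\epsilon(S)$ for all small $r$.

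Conversely, fix $r$. For an $(S,\epsilon)$-representation $\phi$ with $S=S^{-1}$, put $\phi^c(s):=\frac12(\phi(s)+\phi(s^{-1})^*)$ on $S$ and $\phi^c:=0$ off $S$. This is a pre-representation within $\epsilon$ of $\phi$ on $S$. So $\phi\mapsto\phi^c$ defines a homomorphism $K_\epsilon(S)\to G_r$ for all large $S$ and small $\epsilon$.

On any given finite set, both operations move cycles by a uniformly small amount once the parameters of the domain are fine enough. Nearby cycles have the same class. Hence, for fine enough parameters of the domain, these homomorphisms commute with the structure maps of the inverse systems, and their composites in either order are structure maps. They thus induce mutually inverse continuous maps on the limits. Products are preserved since $(\phi\otimes\psi)^u=\phi^u\otimes\psi^u$.
\end{proof}

From now on we write elements of $QR(\Gamma)$ as $x=(x_r)_{r>0}$ with $x_r\in G_r$. All the $x_r$ have the same virtual dimension, denoted $\dim x$.

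Let $Y\subseteq B\Gamma$ be compact. Trivialize the universal cover over the members of an open cover $U_1,\dots,U_m$ of $Y$. This gives locally constant functions $g_{ij}:U_i\cap U_j\to\Gamma$ with $g_{ij}g_{jk}=g_{ik}$. Choose continuous $f_i\geq0$ with compact support in $U_i$ and $\sum f_i^2=1$. The \emph{Mishchenko projection} is
$$
p_Y:=(f_if_jg_{ij})_{i,j}\in M_m(C(Y)\odot\C[\Gamma]),
$$
where $\odot$ is the algebraic tensor product. A pre-representation extends $C(Y)$-linearly to matrices over $C(Y)\odot\C[\Gamma]$, and the extension preserves adjoints. Any two such matrices $a,b$ involve finitely many group elements, so there is a constant $C$ depending only on $a,b$ with
\begin{equation}\label{est}
\|\phi(ab)-\phi(a)\phi(b)\|\leq C\df(\phi),\qquad\|\phi(a)-\psi(a)\|\leq C\,d(\phi,\psi).
\end{equation}
Let $\chi$ be the indicator function of $(1/2,\infty)$. By line \eqref{est}, for all small $r$ there is a homomorphism
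$$
\alpha_Y:G_r\to K^0(Y),\quad[\phi]\mapsto[\chi(\phi(p_Y))].
$$
We put $\alpha_Y(x):=\alpha_Y(x_r)$ for any small $r$. Under Lemma \ref{same} this is the map defined in \cite[Section 2]{W}, where the same formula is applied to a small perturbation of $\phi$.

\begin{lemma}\label{ring}
The maps $\alpha_Y$ on $QR(\Gamma)$ are independent of the choices made, and define a continuous unital ring homomorphism $\alpha:QR(\Gamma)\to LK^0(B\Gamma)$. The rank of $\alpha(x)$ at each point is $\dim x$.
\end{lemma}

\begin{proof}
Recall that projections $e,e'$ in a $C^*$-algebra are Murray-von Neumann equivalent if $\|b^*b-e\|$ and $\|bb^*-e'\|$ are small enough for some $b$. Let $p_Y'$ come from a second set of choices, and let $h_{ik}$ be the transition functions between the two families of trivializations. Then $v:=(f_if_k'h_{ik})_{i,k}$ satisfies $vv^*=p_Y$ and $v^*v=p_Y'$. Taking $b=\phi(v)$ and using line \eqref{est} proves independence of the choices. Choices for $Y$ restrict to choices for its compact subsets, so we get a continuous additive map $\alpha$. The trivial representation gives the trivial line bundle. Over a point we may take $p_Y=1$, which gives the statement on rank.

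For products, consider the $m^2\times m$ matrix over $C(Y)\odot\C[\Gamma\times\Gamma]$ with entries
$$
v_{(i,k),j}:=f_if_kf_j\,(g_{ij},g_{kj}).
$$
The cocycle identity gives
$$
(v^*v)_{j,l}=f_jf_l\,(g_{jl},g_{jl}),\qquad(vv^*)_{(i,k),(j,l)}=f_if_jf_kf_l\,(g_{ij},g_{kl}).
$$
Let $\phi,\psi$ be $r$-cycles, and let $b$ be the image of $v$ under $(g,h)\mapsto\phi(g)\otimes\psi(h)$. Up to errors that tend to zero with $r$, the element $b^*b$ is $(\phi\otimes\psi)(p_Y)$, and $bb^*$ is the fibrewise tensor product $\phi(p_Y)\otimes\psi(p_Y)$. Hence $\alpha_Y[\phi\otimes\psi]=\alpha_Y[\phi]\cdot\alpha_Y[\psi]$ for small $r$.
\end{proof}

\section{Pairs of honest representations}\label{pairs}

In this section we show that every element of $QR(\Gamma)$ of dimension zero comes from a pair of representations. For the rest of the paper $A:=C^*\Gamma$ is quasidiagonal and has the LLP. We identify unitary representations of $\Gamma$ with unital representations of $A$.

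A \emph{quasidiagonalizing sequence} for a representation $\sigma$ is an increasing sequence of finite rank projections $P_n$, converging strongly to $1$, with $\|[P_n,\sigma(g)]\|\to0$ for all $g$. We call $\sigma$ \emph{quasidiagonal} if it has such a sequence. The two hypotheses on $A$ are used only in the following forms.
\begin{itemize}
\item[(Q)] For every representation $\sigma$ there is a representation $\tau$ such that $\sigma\oplus\tau$ is quasidiagonal. Indeed, every faithful unital representation of $A$ whose image contains no non-zero compact operator is quasidiagonal \cite[Theorem 7.2.5]{BO}.
\item[(L)] If $C$ is a unital $C^*$-algebra with an ideal $J$, then the restriction of a unital $*$-homomorphism $A\to C/J$ to any finite-dimensional operator system in $A$ has a unital completely positive (ucp) lift to $C$ \cite[Section 13.1]{BO}.
\end{itemize}

\begin{definition}
A \emph{pair} $(\pi^+,\pi^-)$ consists of two unitary representations of $\Gamma$ on the same Hilbert space such that $\pi^+(g)-\pi^-(g)$ is compact for all $g$. The pair \emph{represents} $x\in QR(\Gamma)$ if $\pi^-$ has a quasidiagonalizing sequence $(P_n)$ such that, for each $r>0$,
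$$
x_r=[\pi^+_{P_n}]-[\pi^-_{P_n}]\quad\text{for all large }n.
$$
\end{definition}

If $K$ is compact then $\|K-P_nKP_n\|\to0$. So a quasidiagonalizing sequence for $\pi^-$ is also one for $\pi^+$, and the classes above make sense by line \eqref{comp}. For the same reason,
\begin{equation}\label{split}
d(\pi^\pm,\ \pi^\pm_{P_n}\oplus\pi^-_{1-P_n})\to0.
\end{equation}
Note that the second summand is the same for both signs.

\begin{lemma}\label{exists}
Every pair with $\pi^-$ quasidiagonal represents an element of $QR(\Gamma)$.
\end{lemma}

\begin{proof}
Fix a quasidiagonalizing sequence $(P_n)$, and let $r>0$. For $m\geq n$ with $n$ large, compressing line \eqref{split} by $P_m$ gives $\pi^\pm_{P_m}\approx_r\pi^\pm_{P_n}\oplus\pi^-_{P_m-P_n}$, and all the terms are $r$-cycles by line \eqref{comp}. So $[\pi^+_{P_n}]-[\pi^-_{P_n}]\in G_r$ is eventually constant. The eventual values are compatible as $r$ varies.
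\end{proof}

For the converse, we need to know that a good cycle is almost a direct summand of an arbitrarily good one.

\begin{lemma}\label{summand}
For every $r>0$ there is $\delta>0$ with the following property. For every $\delta$-cycle $\theta$ and every $\delta'>0$, there are a $\delta'$-cycle $\xi$ and a finite-dimensional pre-representation $\rho$ with $\xi\approx_r\theta\oplus\rho$.
\end{lemma}

\begin{proof}
Suppose not. Then there are pre-representations $\theta_n$ on non-zero finite-dimensional spaces $V_n$, with $\df(\theta_n)\to0$, each of which fails the conclusion for some $\delta'$. They define a unital $*$-homomorphism $A\to\prod\B(V_n)/\bigoplus\B(V_n)$. Choose a finite symmetric set $S\ni1$ with $2w<r$ off $S$. Apply (L) to the span of $S$, and then Arveson's extension theorem in each coordinate. This gives ucp maps $\theta_n':A\to\B(V_n)$ with $\|\theta_n'(s)-\theta_n(s)\|\to0$ for $s\in S$.

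By Stinespring's theorem, $\theta_n'=(\sigma_n)_{q_n}$, where $\sigma_n$ is a representation on a space containing $V_n$ and $q_n$ is the projection onto $V_n$. By (Q) we may take $\sigma_n$ to be quasidiagonal. For $s\in S$,
$$
\|(1-q_n)\sigma_n(s)q_n\|^2=\|1-\theta_n'(s)^*\theta_n'(s)\|\to0.
$$
As $S$ is symmetric, the other off-diagonal corner tends to zero too. Fixing a large $n$ and dropping it from the notation, we get
\begin{equation}\label{dil}
d(\sigma,\ \theta\oplus\sigma_{1-q})<r.
\end{equation}

Let $(P_k)$ be a quasidiagonalizing sequence for $\sigma$. The projection onto $P_kV$ converges to $q$ in norm. So there are unitaries $u_k\to1$ in norm with $Q_k:=u_kP_ku_k^*\geq q$ for large $k$. Compressing line \eqref{dil} by $Q_k$ gives $\sigma_{Q_k}\approx_r\theta\oplus\sigma_{Q_k-q}$, while $\df(\sigma_{Q_k})\to0$ by line \eqref{comp}. Thus $\theta$ satisfies the conclusion for every $\delta'$, a contradiction.
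\end{proof}

We come now to the main step.

\begin{proposition}\label{realize}
Every $x\in QR(\Gamma)$ with $\dim x=0$ is represented by a pair.
\end{proposition}

\begin{proof}
Choose a decreasing sequence $\delta_n\leq2^{-n}$ such that $\delta_n$ satisfies Lemma \ref{summand} for $r=2^{-n}$. We construct $\delta_n$-cycles $\phi_n^\pm$ and finite-dimensional pre-representations $\eta_n$ such that
\begin{equation}\label{ind}
x_{\delta_n}=[\phi_n^+]-[\phi_n^-]\quad\text{and}\quad\phi_{n+1}^\pm\approx_{2^{1-n}}\phi_n^\pm\oplus\eta_n.
\end{equation}
Start with any $\phi_1^\pm$ satisfying the first condition. Given $\phi_n^\pm$, write $x_{\delta_{n+1}}=[\psi^+]-[\psi^-]$. This element maps to $x_{\delta_n}$, so there is a $\delta_n$-cycle $\theta$ with
$$
\psi^+\oplus\phi_n^-\oplus\theta\approx_{\delta_n}\phi_n^+\oplus\psi^-\oplus\theta.
$$
Lemma \ref{summand}, applied to $\phi_n^-\oplus\theta$, gives a $\delta_{n+1}$-cycle $\xi\approx_{2^{-n}}\phi_n^-\oplus\theta\oplus\rho$. Put
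$$
\phi_{n+1}^\pm:=\psi^\pm\oplus\xi,\qquad\eta_n:=\psi^-\oplus\theta\oplus\rho.
$$
Then $x_{\delta_{n+1}}=[\phi_{n+1}^+]-[\phi_{n+1}^-]$, and
$$
\phi_{n+1}^\pm\ \approx_{2^{-n}}\ \psi^\pm\oplus\phi_n^-\oplus\theta\oplus\rho\ \approx_{\delta_n}\ \phi_n^\pm\oplus\eta_n.
$$
The last relation holds by the choice of $\theta$ for the sign $+$, and by reordering the summands for the sign $-$. This proves line \eqref{ind}.

Let $W_n$ be the space of $\eta_n$. As $\dim x=0$, we may assume that $\phi_1^+$ and $\phi_1^-$ act on the same space $W_0$. Conjugating each $\phi_n^+$ and each $\phi_n^-$ in turn by a unitary, we may assume that both act on $W_0\oplus\cdots\oplus W_{n-1}$ and that $d(\phi_{n+1}^\pm,\phi_n^\pm\oplus\eta_n)<2^{1-n}$. Let $P_n$ be the projection of $H:=\bigoplus_{k\geq0}W_k$ onto this subspace. The pre-representations
$$
\Phi_n^\pm:=\phi_n^\pm\oplus\eta_n\oplus\eta_{n+1}\oplus\cdots
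$$
on $H$ satisfy $d(\Phi_n^\pm,\Phi_{n+1}^\pm)<2^{1-n}$, so they converge to pre-representations $\pi^\pm$.

Since $P_n$ commutes with $\Phi_n^\pm$ and compresses it to $\phi_n^\pm$, we have
\begin{equation}\label{lim}
\|[P_n,\pi^\pm(g)]\|\to0\quad\text{and}\quad d(\pi^\pm_{P_n},\phi_n^\pm)\to0.
\end{equation}
In particular the contractions $\phi_n^\pm(g)P_n$ converge strongly to $\pi^\pm(g)$. As $\df(\phi_n^\pm)\to0$, the maps $\pi^\pm$ are multiplicative, and hence are unitary representations. The operator $\pi^+(g)-\pi^-(g)$ is compact, being the norm limit of the finite rank operators $\Phi_n^+(g)-\Phi_n^-(g)$. Finally, lines \eqref{ind} and \eqref{lim} show that $x_r=[\pi^+_{P_n}]-[\pi^-_{P_n}]$ for each $r$ and all large $n$.
\end{proof}

\section{The $K$-homology class of a pair}\label{khom}

We now extract two pieces of information about $x$ from the $K$-homology class of a pair that represents it.

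Elements of $KK(A,\C)$ are classes of \emph{Fredholm modules} $(\pi^+,\pi^-,F)$. Here $\pi^\pm$ are unitary representations on Hilbert spaces $H^\pm$, and $F:H^+\to H^-$ is a unitary intertwiner modulo compact operators. We use the following form of homotopy invariance \cite[Section 17.2 and Theorem 18.5.3]{Bl}.\footnote{The reference allows non-unital representations of $A$. Compressing by the image of $1\in A$ preserves classes, degenerate modules and operator homotopies, and gives the version stated here.}
\begin{itemize}
\item[(H)] Suppose two Fredholm modules have the same class. Then, after adding a module of the form $(\tau,\tau,1)$ to each, they are unitarily equivalent to the two ends of a path of Fredholm modules in which the representations are fixed and the operator varies continuously in norm.
\end{itemize}
A pair has a class $[\pi^+,\pi^-]$, given by $F=1$. For a separable $C^*$-algebra $B$ and compact $Y\subseteq B\Gamma$, Kasparov product with $[p_Y]\in K_0(C(Y)\otimes A)$ defines
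$$
\mu_Y:KK(A,B)\to K_0(C(Y)\otimes B).
$$

\begin{lemma}\label{agree}
If $(\pi^+,\pi^-)$ represents $x$, then $\alpha_Y(x)=\mu_Y[\pi^+,\pi^-]$ for all compact $Y\subseteq B\Gamma$.
\end{lemma}

\begin{proof}
The projections $\pi^\pm(p_Y)\in M_m(C(Y)\otimes\B(H))$ agree modulo the ideal $J:=M_m(C(Y)\otimes\K(H))$, and $\mu_Y[\pi^+,\pi^-]$ is their difference class in $K^0(Y)$. Consider the self-adjoint elements
$$
a_n^\pm:=\pi^\pm_{P_n}(p_Y)\oplus\pi^-_{1-P_n}(p_Y).
$$
They agree with $\pi^\pm(p_Y)$ modulo $J$, and $\|a_n^\pm-\pi^\pm(p_Y)\|<1/2$ for large $n$ by line \eqref{split}. Apply $\chi$ to the line segments from $\pi^\pm(p_Y)$ to $a_n^\pm$. This gives two paths of projections that agree modulo $J$, so $\mu_Y[\pi^+,\pi^-]$ is also the difference class of $\chi(a_n^+)$ and $\chi(a_n^-)$. The common second summand cancels, leaving $[\chi(\pi^+_{P_n}(p_Y))]-[\chi(\pi^-_{P_n}(p_Y))]$. For large $n$ this is $\alpha_Y(x)$.
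\end{proof}

\begin{definition}
A class in $KK(A,\C)$ is \emph{$r$-small} if it is the class of a pair $(\sigma^+,\sigma^-)$ with $d(\sigma^+,\sigma^-)<r$.
\end{definition}

\begin{lemma}\label{unique}
If $(\pi^+,\pi^-)$ represents $x$ and $[\pi^+,\pi^-]$ is $r$-small, then $x_r=0$.
\end{lemma}

\begin{proof}
Apply (H) to $(\pi^+,\pi^-)$ and a pair witnessing $r$-smallness. By (Q), we may enlarge the added modules so that the representation $\tau$ added to $\pi^\pm$ is quasidiagonal. The pair $(\pi^+\oplus\tau,\pi^-\oplus\tau)$ still represents $x$, using the direct sum of the quasidiagonalizing sequences. So we may assume that there is a norm continuous path of Fredholm modules $(\pi^+,\pi^-,F_t)$ such that $F_0=1$, $F_1$ is unitary, and $d(F_1\pi^+F_1^*,\pi^-)<r$.

The image of $(F_t)$ in the Calkin algebra is a path of unitaries starting at $1$. It therefore lifts to a norm continuous path of unitaries $(u_t)$ with $u_0=1$. The unitaries in $1+\K(H)$ form a path connected group, so we may arrange that $u_1=F_1$. Put $\pi^t:=u_t\pi^+u_t^*$.

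Let $(P_n)$ be the sequence through which the pair represents $x$. For each $g$, the operators $\pi^t(g)-\pi^-(g)$, $t\in[0,1]$, form a norm compact set of compact operators. Hence $\|[P_n,\pi^t(g)]\|\to0$ uniformly in $t$. By line \eqref{comp}, $t\mapsto\pi^t_{P_n}$ is a continuous path of $r$-cycles for all large $n$. It starts at $\pi^+_{P_n}$ and ends at distance less than $r$ from $\pi^-_{P_n}$. So $[\pi^+_{P_n}]=[\pi^-_{P_n}]$ in $G_r$.
\end{proof}

\section{Back to the classifying space}\label{end}

We now assume in addition that $\Gamma$ is torsion-free and has the Haagerup property. A homotopy equivalence between models for $B\Gamma$ induces an isomorphism of the topological rings $LK^0$ that is compatible with $\alpha$. We may therefore take $B\Gamma$ to be a countable locally finite simplicial complex. Fix non-empty finite subcomplexes $Y_1\subseteq Y_2\subseteq\cdots$ with union $B\Gamma$, so that $LK^0(B\Gamma)=\varprojlim K^0(Y_k)$. The following known result is the one deep input to the proof.

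\begin{theorem}[Higson-Kasparov, Kasparov]\label{hk}
For every separable $C^*$-algebra $B$ there is an exact sequence, natural in $B$,
$$
0\to{\varprojlim}^1K_1(C(Y_k)\otimes B)\to KK(A,B)\xrightarrow{\ \mu\ }\varprojlim K_0(C(Y_k)\otimes B)\to0,
$$
where $\mu=(\mu_{Y_k})_k$.
\end{theorem}

Here are the references. For a torsion-free group with a $\gamma$-element, Kasparov's coassembly map from $KK(A,B)=KK^\Gamma(\C,B)$ to the representable $K$-theory $RK^0(B\Gamma;B)$ is onto, with kernel $(1-\gamma)KK^\Gamma(\C,B)$; see \cite[Section 6]{K}, and \cite[Section 4]{D21} for the statement in this generality. The Haagerup property gives $\gamma=1$ by \cite{HK}, so coassembly is an isomorphism. The displayed sequence is then the Milnor sequence for $RK^0(B\Gamma;B)$; compare the proof of \cite[Lemma 3.4]{KS}. Coassembly followed by restriction to $Y_k$ is $\mu_{Y_k}$ by \cite[Lemma 6.2]{K}.

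We use the theorem for $B=\C$ and for the algebra $B=c_0$ of null sequences. The next lemma is immediate if $B\Gamma$ is a finite complex.

\begin{lemma}\label{small}
For every $r>0$ there is $k$ such that every $z\in KK(A,\C)$ with $\mu_{Y_k}(z)=0$ is $r$-small.
\end{lemma}

\begin{proof}
Otherwise there are classes $z_n$ with $\mu_{Y_n}(z_n)=0$, none of which is $r$-small. We claim that there is $z\in KK(A,c_0)$ whose evaluation $z(n)$ at each $n$ is $z_n$.

We have $K_i(C(Y_k)\otimes c_0)=\bigoplus_nK^i(Y_k)$, and $\mu_{Y_k}(z_n)=0$ for $n\geq k$. So surjectivity in Theorem \ref{hk} gives $z'\in KK(A,c_0)$ with $\mu(z'(n))=\mu(z_n)$ for all $n$. Then $z_n-z'(n)$ lies in ${\varprojlim}^1K^1(Y_k)$, which is the cokernel of
$$
\prod_kK^1(Y_k)\to\prod_kK^1(Y_k),\quad(b_k)\mapsto(b_k-b_{k+1}|_{Y_k}).
$$
The image of this map contains all finitely supported sequences. Hence $z_n-z'(n)$ has a representative $(a_{n,k})_k$ with $a_{n,k}=0$ for $k<n$. For each $k$, the family $(a_{n,k})_n$ then lies in $\bigoplus_nK^1(Y_k)$. These families define an element $z''$ of the ${\varprojlim}^1$ term for $B=c_0$. By naturality, $z:=z'+z''$ proves the claim.

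Represent $z$ by a Kasparov module on which $A$ acts unitally. Its fibres are Fredholm modules $(\sigma_n^+,\sigma_n^-,F_n)$ with classes $z_n$. The fibres of a compact operator on a Hilbert $c_0$-module tend to zero in norm, so for all $g$
$$
\|F_n^*F_n-1\|\to0,\quad\|F_nF_n^*-1\|\to0,\quad\|F_n\sigma_n^+(g)-\sigma_n^-(g)F_n\|\to0.
$$
For large $n$, the operator $F_n$ is thus invertible. Its unitary part $u_n$ is a compact perturbation of $F_n$, and $\|u_n-F_n\|\to0$. Therefore $z_n=[u_n\sigma_n^+u_n^*,\sigma_n^-]$ and $d(u_n\sigma_n^+u_n^*,\sigma_n^-)\to0$. So $z_n$ is $r$-small for large $n$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{ring}, $\alpha$ is a continuous unital ring homomorphism.

To prove surjectivity, it therefore suffices to consider $y\in LK^0(B\Gamma)$ of rank zero. By Theorem \ref{hk}, $y=\mu(z)$, where $z$ is the class of a Fredholm module $(\pi^+,\pi^-,F)$. Restricting to a point shows that $F$ has index zero. So $F$ is a compact perturbation of a unitary, and $z$ is the class of a pair. By (Q) we may add one representation to both members so that they become quasidiagonal. The pair then represents some $x$ by Lemma \ref{exists}, and $\alpha(x)=y$ by Lemma \ref{agree}.

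Now let $r>0$, and take $k$ as in Lemma \ref{small}. Suppose that $x\in QR(\Gamma)$ satisfies $\alpha_{Y_k}(x)=0$. Then $\dim x=0$, so $x$ is represented by a pair by Proposition \ref{realize}. By Lemma \ref{agree}, the class of this pair lies in the kernel of $\mu_{Y_k}$, and so is $r$-small. Lemma \ref{unique} gives $x_r=0$. Thus for each $r$ there is $k$ with
$$
\alpha_{Y_k}(x)=0\ \Longrightarrow\ x_r=0.
$$
It follows that $\alpha$ is injective. The subgroups $\{x\mid x_r=0\}$ form a neighbourhood basis at zero in $QR(\Gamma)$, and the kernel of restriction to $Y_k$ is open in $LK^0(B\Gamma)$. So $\alpha^{-1}$ is continuous as well.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bl} B.~Blackadar. \emph{$K$-theory for operator algebras}. Second edition, Cambridge University Press, 1998.

\bibitem{BO} N.~Brown and N.~Ozawa. \emph{$C^*$-algebras and finite-dimensional approximations}. Graduate Studies in Mathematics 88, American Mathematical Society, 2008.

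\bibitem{Bu} U.~Bunke. Group completion of representation spaces and $E$-theory. arXiv:2611.41291, 2026.

\bibitem{CGM} A.~Connes, M.~Gromov and H.~Moscovici. Conjecture de Novikov et fibr\'es presque plats. \emph{C. R. Acad. Sci. Paris S\'er. I Math.} 310 (1990), 273--277.

\bibitem{D05} M.~Dadarlat. On the topology of the Kasparov groups and its applications. \emph{J. Funct. Anal.} 228 (2005), 394--418.

\bibitem{D14} M.~Dadarlat. Group quasi-representations and almost flat bundles. \emph{J. Noncommut. Geom.} 8 (2014), 163--178.

\bibitem{D21} M.~Dadarlat. Obstructions to matricial stability of discrete groups and almost flat $K$-theory. \emph{Adv. Math.} 384 (2021), 107722.

\bibitem{DE} M.~Dadarlat and S.~Eilers. Asymptotic unitary equivalence in $KK$-theory. \emph{$K$-Theory} 23 (2001), 305--322.

\bibitem{DG} M.~Dadarlat and F.~Glebe. On Chern classes of almost representations. arXiv:2509.23950, 2025.

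\bibitem{HK} N.~Higson and G.~Kasparov. $E$-theory and $KK$-theory for groups which act properly and isometrically on Hilbert space. \emph{Invent. Math.} 144 (2001), 23--74.

\bibitem{ISW} A.~Ioana, P.~Spaas and M.~Wiersma. Cohomological obstructions to lifting properties for full $C^*$-algebras of property (T) groups. \emph{Geom. Funct. Anal.} 30 (2020), 1402--1438.

\bibitem{K} G.~Kasparov. Equivariant $KK$-theory and the Novikov conjecture. \emph{Invent. Math.} 91 (1988), 147--201.

\bibitem{KS} G.~Kasparov and G.~Skandalis. Groups acting properly on ``bolic'' spaces and the Novikov conjecture. \emph{Ann. of Math.} 158 (2003), 165--206.

\bibitem{MM} V.~Manuilov and A.~Mishchenko. Relations between asymptotic and Fredholm representations. arXiv:funct-an/9707005, 1997.

\bibitem{WWY} S.~Weinberger, J.~Wu and G.~Yu. Preprint, 2026, as cited in \cite{W} and \cite{Z}.

\bibitem{W} R.~Willett. An Atiyah-Segal homomorphism for approximate representations of infinite groups, and almost multiplicative ucp maps. arXiv:2610.24252, 2026.

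\bibitem{WY} R.~Willett and G.~Yu. Controlled $KK$-theory, and a Milnor exact sequence. arXiv:2011.10906, 2020.

\bibitem{Z} L.~Zhang. Group quasi-representations and stability. arXiv:2612.12327, 2026.

\end{thebibliography}

\end{document}
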